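\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}_x}
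\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Irregular diffusivity and nonlinear gradient noise]{Diffusion equations with irregular diffusivity and nonlinear gradient noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffusion equations with nonlinear, spatially inhomogeneous, conservative noise are shown to be well posed and pathwise contractive for sign-changing data in $L_1$. The diffusion nonlinearity may be any non-decreasing locally Lipschitz function, and it may also have singularities of fast diffusion type. This covers the two-phase Stefan problem and the operator $\Delta(|u|^{m-1}u)$ for every $m>0$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the Cauchy problem
\begin{equation}\label{eq:main}
\begin{aligned}
du&=\big(\Delta\Phi(u)+\nabla\cdot G(x,u)\big)\,dt+\sum_{k=1}^\infty\nabla\cdot\sigma^k(x,u)\circ d\beta^k(t)\quad\text{on }(0,T)\times\T^d,\\
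u(0)&=\xi,
\end{aligned}
\end{equation}
driven by independent Brownian motions $\beta^k$. We show that it has a unique entropy solution for every integrable $\xi$, that the $L_1$ distance between two solutions almost surely never exceeds its initial value (Theorem \ref{thm:main}), and that the solution depends continuously on $\Phi$, $\sigma$, $G$ and $\xi$ (Theorem \ref{thm:stab}). The diffusivity $\Phi'$ can be an arbitrary non-negative, locally bounded, measurable function. It is also allowed to tend to infinity at some points (Assumption \ref{as:Phi}).

Such equations describe particle systems with common noise, fluctuations around hydrodynamic limits and randomly forced curvature flows; see \cite{FG19,DG20,FG24}. With
\begin{equation}\label{eq:stefan}
\Phi(r)=(r-1)^+-r^-,
\end{equation}
equation \eqref{eq:main} is the enthalpy form of the two-phase Stefan problem in a random velocity field. An existence result for a related model is given in \cite{CFG25}.

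The closest earlier result is that of Dareiotis and Gess \cite[Theorem 2.7]{DG20}. They take $\Phi$ odd, strictly increasing and modelled on $|r|^{m-1}r$ with $m>1$, and $\xi\in L_{m+1}$. They obtain existence, uniqueness and the bound $\E\|u(t)-\tilde u(t)\|_{L_1}\leq N\E\|\xi-\tilde\xi\|_{L_1}$. Before that, Fehrman and Gess \cite{FG19} had treated $\Phi(r)=|r|^{m-1}r$ by rough path methods, assuming $\dv\sigma(x,0)=0$. Their uniqueness theorem holds for all $m>0$ if the data are non-negative, and for $m=1$ or $m>2$ otherwise. In \cite{FG24} they proved a pathwise contraction and admitted $L_1$ data and square root noise coefficients. That work concerns non-negative solutions, noise of product form, and $\Phi$ regular and non-degenerate on $(0,\infty)$. Dirichlet versions of \cite{FG19} and \cite{DG20} are in \cite{Cl} and \cite{DLW}. Regularity of $\fra=\sqrt{\Phi'}$ is also a standing hypothesis for non-conservative, $x$-dependent noise: \cite{DHV16,GH18} assume a H\"older exponent larger than $1/2$, and \cite{DGG19} reaches the porous medium range $m>1$.

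Our aim is to remove the regularity of $\fra$ without restricting the sign of the solution. The obstacle is the following. If the variables are doubled at scale $\eps$ in space and at scale $\delta$ in the values of $u$, the noise produces an error $\eps^2/\delta$ and the diffusion an error $\eps^{-2}\|\fra(\cdot+\delta)-\fra\|_{L_2}^2$. Both can be small only if $\fra$ has half a derivative in $L_2$, which for powers means $m>1$. We replace the smoothing at scale $\delta$ by a nonlinear operation. The spatially mollified kinetic function is projected onto the functions whose slope is bounded by $\Lambda\approx\eps^{-2}$. This changes it only on a set of values of measure at most $1/\Lambda$, and on that set Lebesgue's differentiation theorem takes the place of a modulus of continuity. Near the points where $\Phi'$ is infinite we use a second functional, the Moreau envelope of the $L_1$ norm in $W^{-1}_2$. The two estimates are joined on a range of values where we show that there is no anomalous dissipation.

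Several ingredients are known. The kinetic formulation is that of Chen and Perthame \cite{CP03}, used for conservative noise in \cite{FG19,FG24}. The reduction of generalised solutions by means of $f(1-f)$ follows \cite{Pe02,DV10}. The commutators are of DiPerna--Lions type \cite{DL89}, with a second-order cancellation as in \cite{PSS18,DG20}. The projection is isotonic regression, and the way we differentiate it and the obstacle problem goes back to Mignot and Haraux \cite{Mi76,Ha77}.

We do not reach all continuous non-decreasing $\Phi$. Points near which $\Phi'$ is unbounded without tending to infinity, such as the origin for $(r^+)^{1/2}$, remain open. Square root noise coefficients are not covered either, so our theorem does not contain \cite{FG24}.

Section 2 states the assumptions and the main theorem, and Section 3 collects the tools. The central $L_1$ estimate is proved in Section 4. Section 5 deduces the convergence of approximations, Section 6 completes the proof, and Section 7 lists applications.

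\subsection{Notation}
The $\beta^k$ are Wiener processes on a filtered probability space $(\Omega,(\mathcal F_t)_{t\geq0},\mathbb P)$ satisfying the usual conditions. The set $\Omega_T=\Omega\times[0,T]$ carries the predictable $\sigma$-algebra, and $\T^d$ has unit volume. Points of $\T^d\times\R$ are written $y=(x,r)$, and $\la\cdot,\cdot\ra$ is the pairing on this space. The operators $\nabla$ and $\Delta$ act on $x$, and $D=(\nabla,\partial_r)$. A vector $V\in\R^d\times\R$ has components $V^x,V^r$; otherwise a subscript $r$ denotes a derivative. Repeated indices are summed, with $k\geq1$. ``Locally'' means uniformly for $x\in\T^d$ and $r$ in compact sets.

We fix even, non-negative, smooth mollifiers $\varrho_\eps$ in $x$ and $\rho_\delta$ in $r$, supported in balls of radii $\eps$ and $\delta$. A \emph{cut-off at level $R$} is a function $\vartheta\in C_c^\infty((-2R,2R))$ that equals $1$ on $[-R,R]$, is monotone on each half-line, and satisfies $|\vartheta'|\leq2/R$. The symbol $\lesssim$ denotes an inequality up to a constant independent of the small parameters in use.

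\section{Formulation and main results}

Put
\[
g^k=\dv\sigma^k,\qquad a^{ij}=\tfrac12\sigma^{ik}_r\sigma^{jk}_r,\qquad b^i=\sigma_r^{ik}g^k,\qquad c=G-\tfrac12b,\qquad \fra=\sqrt{\Phi'}.
\]
As in \cite{DG20}, we read \eqref{eq:main} as the It\^o equation
\[
du=\Big(\Delta\Phi(u)+\nabla\cdot\big(a(x,u)\nabla u+b(x,u)+c(x,u)\big)\Big)dt+\nabla\cdot\sigma^k(x,u)\,d\beta^k .
\]

\begin{assumption}\label{as:Phi}
\begin{enumerate}[(a)]
\item $\Phi$ is non-decreasing, locally absolutely continuous and locally H\"older continuous. For each $r_0\in\R$, either $\Phi'$ is essentially bounded near $r_0$, or $\operatorname{ess\,lim}_{r\to r_0}\Phi'(r)=\infty$.
\item $\xi\in L_1(\Omega,\mathcal F_0;L_1(\T^d))$.
\end{enumerate}
\end{assumption}

Let $\Sigma$ be the set of points $r_0$ of the second kind. It is closed, and it has measure zero because it contains no Lebesgue point of $\Phi'$. For locally Lipschitz $\Phi$ it is empty.

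\begin{assumption}\label{as:sigma}
The coefficients $\sigma:\T^d\times\R\to(l_2)^d$ and $G:\T^d\times\R\to\R^d$ satisfy the following.
\begin{enumerate}[(a)]
\item $g$ is continuous, $\sigma_r$, $b$, $G$ are of class $C^1$, and $D\sigma_r$, $b_r$, $G_r$ are locally Lipschitz in $x$.
\item $|g|_{l_2}+|\dv c|\leq N_0(1+|r|)$ for some constant $N_0$.
\item Either $g$ is locally Lipschitz in $x$, in which case we set $\kappa=1$; or $g$ is locally $\kappa$-H\"older in $x$ with $\kappa\in(1/2,1)$, and $\fra$ is locally $\gamma$-H\"older on $\R\setminus\Sigma$ with $\kappa(1+2\gamma)>1$.
\end{enumerate}
\end{assumption}

\begin{remark}
Conditions (a) and (c) hold whenever $\sigma\in C^3$ and $G\in C^2$. The second alternative in (c) is there so that our assumptions follow from \cite[Assumptions 2.2 and 2.3]{DG20}; take $\kappa=\bar\kappa$ and $\gamma=\frac{m-1}2\wedge1$ in the notation used there. Since mixed derivatives commute, (a) implies that $g_r=\dv\sigma_r$ and that $\nabla\sigma_r$, $\nabla b$, $\nabla G$ are locally Lipschitz in $r$.
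\end{remark}

The notion of solution is most easily written in kinetic form. Consider the divergence-free vector fields $V_k=(-\sigma^k_r,g^k)$ and $V_0=(-G_r,\dv G)$ on $\T^d\times\R$. With $A=\frac12V_k\otimes V_k$, set
\begin{gather*}
\cL\psi=D\cdot(AD\psi)+V_0\cdot D\psi=A:D^2\psi+U\cdot D\psi,\\
U=\big(\dv a-b_r-c_r,\ \dv c+g^kg^k_r\big).
\end{gather*}
The field $U$ is continuous, $U^x$ is locally Lipschitz in $x$, and $U^r$ is locally Lipschitz in $r$. If $\psi$ depends only on $r$, then
\begin{equation}\label{eq:Lr}
\cL\psi=\tfrac12\partial_r(|g|^2\psi')+\psi'\dv c .
\end{equation}
For a smooth solution, It\^o's formula shows that $f=\one_{u>r}$ satisfies \eqref{eq:kin} below with $\mu=|\fra(u)\nabla u|^2\delta_u(dr)\,dx\,dt$. In a vanishing viscosity limit $\mu$ can become larger, which leads to the following definition.

\begin{definition}\label{def:sol}
Let $u\in L_1(\Omega_T;L_1(\T^d))$, $f=\one_{u>r}$ and $\nu=-\partial_rf$. We call $u$ an entropy solution of \eqref{eq:main} if there is a random non-negative measure $\mu$ on $[0,T)\times\T^d\times\R$ with the following properties.
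\begin{enumerate}[(i)]
\item $\E\mu(\{|r|\leq R\})$ is finite, and it is $o(R)$ as $R\to\infty$.
\item For some measurable $\R^d$-valued function $p$, almost surely, $\fra\nabla f=p\,\nu$ in the sense of distributions and $\mu\geq|p|^2\nu(dr)\,dx\,dt$.
\item For each $\psi\in C_c^\infty(\T^d\times\R)$, almost surely, for almost all $t$,
\begin{equation}\label{eq:kin}
\begin{aligned}
\la f(t),\psi\ra={}&\la\one_{\xi>r},\psi\ra+\int_0^t\la f,\Phi'\Delta\psi+\cL\psi\ra\,ds\\
&+\int_0^t\la f,V_k\cdot D\psi\ra\,d\beta^k-\int_{[0,t]\times\T^d\times\R}\psi_r\,d\mu .
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:DG}
Under the assumptions of \cite{DG20}, a solution in the sense of \cite[Definition 2.5]{DG20} is a solution in the above sense. This is the usual passage from entropy inequalities to a kinetic equation \cite{CP03}. The defect in their inequality for an entropy $\eta$ and a test function $\varphi(t)\varrho(x)$ is linear in each of $\eta,\varphi,\varrho$. It vanishes for affine $\eta$ and is non-negative when $\eta'',\varphi,\varrho\geq0$. Hence it equals $\int\eta''\varphi\varrho\,d\mu_0$ for a random measure $\mu_0\geq0$. Put $p=\nabla\int_0^u\fra$ and $\mu=\mu_0+|p|^2\nu$. Then (ii) is their chain rule, and (iii) follows by taking $\eta'\in C_c^\infty(\R)$. Taking $\varrho=1$ and $\eta(r)\uparrow r^2$ shows that the total mass of $\mu$ has finite expectation.
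\end{remark}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:Phi} and \ref{as:sigma}, problem \eqref{eq:main} has exactly one entropy solution $u$. It has a version with paths in $C([0,T];L_1(\T^d))$, and $\int u(t)\,dx=\int\xi\,dx$. If $\tilde u$ is the solution with initial value $\tilde\xi$, then almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq:contr}
\|(u(t)-\tilde u(t))^+\|_{L_1(\T^d)}\leq\|(\xi-\tilde\xi)^+\|_{L_1(\T^d)} .
\end{equation}
\end{theorem}

Assumptions \ref{as:Phi} and \ref{as:sigma} are in force from now on.

\section{Auxiliary results}

We first enlarge the class of solutions so that it contains weak limits. Let $J$ be the open set of points near which $\Phi'\geq1$ almost everywhere. Note that $\Sigma\subset J$.

\begin{definition}
A generalised solution is a predictable function $f:\Omega_T\times\T^d\times\R\to[0,1]$, non-increasing and right-continuous in $r$, such that $\bar f:=f-\one_{r<0}$ is integrable, conditions (i)--(iii) of Definition \ref{def:sol} hold with $\nu=-\partial_rf$ and some $\mu$, and $f\in\{0,1\}$ almost everywhere on $\{r\in J\}$.
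\end{definition}

\begin{remark}\label{rem:gen}
For a generalised solution put $u=\int\bar f\,dr$. Then $f=\one_{u>r}$ for $r\in J$. By (ii) and a monotone class argument, $\nabla\int h\fra f\,dr=h(u)p$ for bounded Borel $h$ with compact support in $J$, where $p$ is evaluated at $r=u$. So the truncations of $u$ to compact intervals in $J$ belong to $L_2(\Omega_T;W^1_2(\T^d))$, and $p=\fra(u)\nabla u$ on $\{u\in J\}$.

The right-hand side of \eqref{eq:kin} is c\`adl\`ag in $t$. Using countably many $\psi$ we obtain an adapted, weak-$*$ c\`adl\`ag version of $f$ that satisfies \eqref{eq:kin} for all $t<T$. We always use this version and set $f(0-)=\one_{\xi>r}$.
\end{remark}

Write $\{h\}=\int h(x,r)f\,dr$. For $\vartheta\in C_c^\infty(\R)$, equation \eqref{eq:kin} gives, in the sense of distributions on $\T^d$,
\begin{equation}\label{eq:moment}
\begin{aligned}
d\{\vartheta\}={}&\big(\Delta\{\vartheta\Phi'\}+\nabla^2:\{\vartheta a\}+\nabla\cdot\{\vartheta'b-\vartheta U^x\}+\{\cL\vartheta\}\big)\,dt\\
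&+\big(\nabla\cdot\{\vartheta\sigma_r^k\}+\{\vartheta'g^k\}\big)\,d\beta^k-\int_\R\vartheta'(r)\,\mu(dt,\cdot,dr).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:defect}
For a generalised solution, $\mu=|p|^2\nu(dr)\,dx\,dt$ on $\{r\in J\setminus\Sigma\}$.
\end{lemma}

\begin{proof}
Let $I=(r_-,r_+)\Subset J\setminus\Sigma$, so that $\Phi'$ is bounded on $I$. Let $\eta$ be convex, with $\eta''\in C_c^\infty(I)$ and $\eta=0$ to the left of $I$. Take a cut-off $\vartheta$ at a level $R>|r_\pm|$ and put $w=\int\vartheta\bar f\,dr$. Then $|w|\leq2R$. We have $w=u$ if $u\in I$, and otherwise $w$ and $u$ lie on the same side of $I$. Consequently $\eta(w)=\{\vartheta\eta'\}$ and $\eta'(w)=\{\eta''\}$.

Let a subscript $\eps$ denote convolution with $\varrho_\eps$. We claim that for $h=\vartheta$, $\vartheta\Phi'$, $\vartheta a$, $\vartheta\sigma_r$,
\begin{equation}\label{eq:claim}
\sqrt{\eta''(w_\eps)}\,\nabla\{h\}_\eps\to\sqrt{\eta''(u)}\,\big(h(x,u)\nabla u+\{\nabla h\}\big)\quad\text{in }L_2(\Omega_T\times\T^d).
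\end{equation}
Write $\{h\}=\{h\one_I\}+\int_{-\infty}^{r_-}h\,dr+e$. The first two terms lie in $L_2(\Omega_T;W^1_2)$ and give the stated limit. The remainder $e$ is bounded and vanishes where $u\in I$. Hence $\eps|\nabla e_\eps(x)|$ is bounded by a multiple of the proportion of the ball $B_\eps(x)$ on which $u\notin I$. Choose $I'=(r'_-,r'_+)\Subset I$ containing $\supp\eta''$. If $w_\eps(x)\in\supp\eta''$, then, because $w$ is bounded, each of the sets $\{u<r'_+\}$ and $\{u>r'_-\}$ fills a fixed proportion of $B_\eps(x)$. Poincar\'e's inequality for $(u\wedge r_+-r_+')^+$ and $(r'_--u\vee r_-)^+$ therefore gives
\[
\sqrt{\eta''(w_\eps)}\,|\nabla e_\eps|\lesssim\frac{\sqrt{\eta''(w_\eps)}}{|B_\eps|}\int_{B_\eps(x)}|\nabla u|\one_{u\in I\setminus I'} .
\]
The right-hand side tends in $L_2$ to $\sqrt{\eta''(u)}|\nabla u|\one_{u\in I\setminus I'}=0$. This proves \eqref{eq:claim}.

Now mollify \eqref{eq:moment}, apply It\^o's formula to $\eta(w_\eps)$, integrate in $x$ and take expectations. The term with $\mu$, jumps included, contributes at most $\|\eta'\|_\infty\E\int|\vartheta'|\,d\mu$, which is $o(1)$ as $R\to\infty$. By \eqref{eq:claim}, in the limit $\eps\to0$ the flux on $\{u\in I\}$ becomes $(\Phi'+a)\nabla u+b+\{\vartheta c_r\}$ and the noise coefficient becomes $\sigma_r^k\cdot\nabla u+g^k$. Hence, for almost all $t$,
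\[
\E\la f,\vartheta\eta'\ra\Big|_{0-}^t=\E\int_0^t\!\!\int_{\T^d}\Big(\eta''(u)\big(\tfrac12|g|^2-|p|^2-\{\vartheta c_r\}\cdot\nabla u\big)+\eta'(w)\{\cL\vartheta\}\Big)+o(1).
\]
Let $c_0(x)=\int_{-\infty}^{r_-}\vartheta'c\,dr$. On $\{u\in I\}$ we have $\{\vartheta c_r\}=c(x,u)-c_0$, so
\[
-\int_{\T^d}\eta''(u)\{\vartheta c_r\}\cdot\nabla u=\int_{\T^d}\big(\{\eta''\dv c\}-\eta'(w)\dv c_0\big).
\]
By \eqref{eq:Lr}, $\eta'(w)\{\cL\vartheta\}=\eta'(w)\dv c_0+\{\eta'\cL\vartheta\}$. The spatial integral in the formula for $\E\la f,\vartheta\eta'\ra$ is thus $\la f,\cL(\vartheta\eta')\ra-\int\eta''(u)|p|^2dx$. Comparing with \eqref{eq:kin} for $\psi=\vartheta\eta'$ and letting $R\to\infty$, we find that $\eta''$ has zero expected integral against the non-negative measure $\mu-|p|^2\nu$.
\end{proof}

The next lemma is deterministic. Let $\delta\leq\eps$ be small and $K(y)=\varrho_\eps(x)\rho_\delta(r)$. For $f:\T^d\times\R\to[0,1]$ non-increasing in $r$, define
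\begin{equation}\label{eq:comm}
\begin{gathered}
F=K*f,\qquad S_k=-D\cdot K*(V_kf),\qquad\cR_k=S_k+V_k\cdot DF,\\
\cE=K*\cL^*f-\cL^*F+D\cdot(V_k\cR_k).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:comm}
Let $\cI$ be a bounded interval, let $\omega_U$ be a modulus of continuity of $U$ on a neighbourhood of $\T^d\times\overline\cI$, and put
\[
\varpi_0=\sup_{|h|\leq2\eps}\|f(\cdot+h)-f\|_{L_1(\T^d\times\cI)},\qquad\varpi=\varpi_0+\eps^\kappa+\omega_U(2\eps)+\eps^{-1}\omega_U(\delta).
\]
Then, uniformly in $f$, for Lipschitz $\psi$ vanishing outside $\T^d\times\cI$,
\[
\int_{\T^d\times\cI}|\cR|_{l_2}\lesssim\varpi,\qquad|\la\cE,\psi\ra|\lesssim\varpi\|\psi\|_\infty+\eps^{2\kappa}\|\psi_r\|_\infty .
\]
\end{lemma}

\begin{proof}
Write $y'=(x',s)$ and $W_k=V_k(y')-V_k(y)$, and evaluate $K$ at $y-y'$. Then $\cR_k=-\int W_k\cdot DK\,f(y')\,dy'$. Since $D\cdot V_k=0$, the three terms of $\cE$ are integrals of $f(y')$ against the kernels
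\begin{gather*}
A(y'):D^2K-U(y')\cdot DK,\qquad -A(y):D^2K-(2D\cdot A-U)(y)\cdot DK,\\
\big(2A(y)-V_k(y)\otimes V_k(y')\big):D^2K+2(D\cdot A)(y)\cdot DK .
\end{gather*}
Adding them gives
\[
\cE(y)=\int\Big(\tfrac12W_k\otimes W_k:D^2K-\big(U(y')-U(y)\big)\cdot DK\Big)f(y')\,dy'.
\]
Both $\cR$ and $\cE$ vanish for constant $f$, so we may replace $f(y')$ by $\tilde f=f(y')-f(y)$. For a function $h(y,y')$ let $\|h\|$ be its supremum over the support of $K$. In $L_1(\T^d\times\cI)$ we have
\begin{align}
\Big\|\int h\tilde f\,\nabla^iK\,dy'\Big\|_{L_1}&\lesssim\eps^{-i}\|h\|\varpi_0,\label{eq:c1}\\
\Big\|\int h\tilde f\,\nabla^iK_r\,dy'\Big\|_{L_1}&\lesssim\eps^{-i}\big(\|h_s\|\varpi_0+\|h\|\big).\label{eq:c2}
\end{align}
For the second bound, integrate by parts in $s$ and use that $\nu=-\partial_s\tilde f$ has mass at most one for each $x'$.

We have $\|W^x\|\lesssim\eps$, $\|W^r\|\lesssim\eps^\kappa$ and $\|\partial_sW\|\lesssim1$. So \eqref{eq:c1} and \eqref{eq:c2} bound $\cR$, the terms with $U$ and the term with $W^x\otimes W^x$ by a multiple of $\varpi$.

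In the mixed term $h=W_k^xW_k^r$, so $\|h\|\lesssim\eps^{1+\kappa}$ and
\[
h_s=-\sigma^k_{rr}(x',s)\big(g^k(x',s)-g^k(x,s)\big)+O(\eps).
\]
Both $\sigma_{rr}$ and $\sigma^k_{rr}g^k=b_r-\sigma_r^kg_r^k$ are Lipschitz in $x$. Hence $\|h_s\|\lesssim\eps$, and \eqref{eq:c2} applies with $i=1$.

In the last term $h=|W^r|^2$, so $\|h\|\lesssim\eps^{2\kappa}$, $\|h_s\|+\|h_r\|\lesssim\eps^\kappa$ and $\|h_{ss}\|\lesssim1$. We write
\[
\int h\tilde fK_{rr}\,dy'=\int h_s\tilde fK_r\,dy'-\int hK_r\,\nu(ds)\,dx'.
\]
The first integral is covered by \eqref{eq:c2}. Testing the second with $\psi$ and integrating by parts in $r$ gives at most a multiple of $\eps^{2\kappa}\|\psi_r\|_\infty+\eps^\kappa\|\psi\|_\infty$.
\end{proof}

We come to the two functionals. Neither is twice differentiable. For a $C^1$ function $Q$ on a Hilbert space we therefore put
\[
Q''(v;h)=\limsup_{\theta\downarrow0}2\theta^{-2}\big(Q(v+\theta h)-Q(v)-\theta(Q'(v),h)\big).
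\]
By Lemma \ref{lem:ito}, an upper bound on $Q''$ suffices for It\^o's formula to hold as an inequality.

Let $\chi\in C_c^\infty(\R)$ be positive on an open interval $\cI$ and zero elsewhere, and let $\Lambda>0$. On $L_2(\chi\,dr)$ define
\begin{equation}\label{eq:Q}
Q(v)=\min\Big\{\int\chi\,(v-2vH+H^2)\,dr:\ H(r)+\Lambda r\text{ is non-decreasing on }\cI\Big\}.
\end{equation}
Given a smooth $F:\T^d\times\R\to[0,1]$ with $F_r\leq0$, let $H(x,\cdot)$ be the minimiser for $v=F(x,\cdot)$, and let $Z=F-H$. A \emph{block} at $x$ is a maximal open subinterval of $\cI$ on which $H(x,r)+\Lambda r$ is constant. Let $\cB_x$ be the union of the blocks. Let $\Pi=\Pi_x$ be the orthogonal projection in $L_2(\chi\,dr)$ onto the functions that are constant on each block.

\begin{lemma}\label{lem:iso}
\begin{enumerate}[(i)]
\item $H$ is Lipschitz, $0\leq H\leq1$, $-\Lambda\leq H_r\leq0$, $|\cB_x|\leq1/\Lambda$, and $Z=0$ on $\cI\setminus\cB_x$.
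\item $Q$ is concave with Lipschitz gradient, $Q'(F)=1-2H$, and $Q''(F;h)\leq-2\|\Pi h\|^2$.
\item For almost every $x$ we have $\nabla H=\Pi\nabla F$, and $DZ=0$ almost everywhere outside $\cB_x$. On each block $I$ the vector $DH$ is constant, and
\begin{equation}\label{eq:orth}
\int_I\chi Z\,dr=0,\qquad\int_I\chi\,DZ\,dr=-\int_IZ\,D\chi\,dr .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The integral in \eqref{eq:Q} is affine in $v$ and equals $\int\chi v(1-v)+\|v-H\|^2$. So $Q$ is concave, $H$ is the projection of $v$ onto a closed convex set, and $Q'(v)=1-2H$ is Lipschitz in $v$. Truncation to $[0,1]$ preserves the constraint, whence $0\leq H\leq1$.

The function $Y=H+\Lambda r$ is the projection of $X=F+\Lambda r$ onto the non-decreasing functions. In the variable $\int^r\chi$, it is the derivative of the greatest convex minorant of a primitive of $X$; see \cite[Theorem 3.1]{NS09}. The minorant is locally affine where it lies below the primitive, and tangent to it at interior contact points. Hence $Y$ is continuous in $r$ and equals $X$ outside $\cB_x$. If $Y(r)<Y(r')$, move $r$ to the right and $r'$ to the left until they leave $\cB_x$. As $X_r\leq\Lambda$, this shows that $Y(r')-Y(r)\leq\Lambda(r'-r)$. Thus $-\Lambda\leq H_r\leq0$. Since $H_r=-\Lambda$ on the blocks, $|\cB_x|\leq1/\Lambda$.

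The functions $\varphi(Y)$, $\varphi\in C_c^\infty(\R)$, are dense in the range of $\Pi$, and $Y+\theta\varphi(Y)$ is non-decreasing for small $|\theta|$. By minimality $(Z,\varphi(Y))=0$, that is, $\Pi Z=0$. Using $H+\theta\varphi(Y)$ as a competitor for $F+\theta h$ gives
\[
\tfrac12Q''(F;h)\leq\|\varphi(Y)\|^2-2(h,\varphi(Y)).
\]
Letting $\varphi(Y)\to\Pi h$ proves (ii).

The map $x\mapsto Y(x,\cdot)\in L_2(\chi\,dr)$ is Lipschitz, hence differentiable almost everywhere. Fix a point of differentiability. On a block, the difference quotients in $x_i$ are non-decreasing in $r$ for positive increments and non-increasing for negative ones. So $\nabla Y$ is constant on blocks. Differentiating $(Z,\varphi(Y))=0$ yields
\[
(\nabla Z,\varphi(Y))=-(Z,\varphi'(Y)\nabla Y)=0 .
\]
Therefore $\nabla H=\Pi\nabla F$. This is bounded, so $H$ is Lipschitz in $x$ as well. Finally, $Z_r=0$ almost everywhere on $\{Z=0\}$, and the $r$-component of \eqref{eq:orth} holds because $\chi Z$ vanishes at both ends of a block.
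\end{proof}

For $\eps,\lambda>0$ and $z\in L_2(\T^d)$, let $\|\phi\|_\lambda^2=\int(|\nabla\phi|^2+\lambda\phi^2)\,dx$ and
\begin{equation}\label{eq:N}
\cN(z)=\max\Big\{\int z\phi\,dx-\frac\eps2\|\phi\|^2_\lambda:\ \phi\in W_2^1(\T^d),\ |\phi|\leq1\Big\}.
\end{equation}

\begin{lemma}\label{lem:obst}
The maximiser $\phi=\phi(z)$ lies in $W^2_2(\T^d)$, and $\cN'(z)=\phi(z)$ is Lipschitz in $z$. There are sets $\cO(z)\subset\T^d$ with the following properties.
\begin{enumerate}[(i)]
\item $\Delta\phi=\lambda\phi-z/\eps$ on $\cO(z)$, while $\nabla\phi$ and $\nabla^2\phi$ vanish almost everywhere outside $\cO(z)$.
\item $\cN''(z;\cdot)\leq B_z$ for a bounded quadratic form $B_z$ on $L_2$ that satisfies
\[
B_z(\nabla\cdot v+v_0)\leq\eps^{-1}\int_{\cO(z)}\big(|v|^2+\lambda^{-1}v_0^2\big)\,dx .
\]
\item If $z_n\to z$ in $L_2$, then $\phi(z_n)\rightharpoonup\phi(z)$ in $W_2^2$ and $|\cO(z_n)\setminus\cO(z)|\to0$.
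\end{enumerate}
\end{lemma}

\begin{proof}
By strong concavity in \eqref{eq:N}, $z\mapsto\phi(z)$ is Lipschitz from $L_2$ to $W^1_2$, and it is the gradient of the convex function $\cN$. We use the classical regularity result for the obstacle problem \cite{BS68}: $\phi\in W_2^2$, and $\ell=z+\eps\Delta\phi-\eps\lambda\phi$ satisfies $\ell\phi=|\ell|$ and $\|\ell\|_{L_2}\leq\|z\|_{L_2}$. (Penalise the constraint and test with the penalty term.) Put $\cO(z)=\{\ell=0\}$. Outside this set $|\phi|=1$, which gives (i).

Write $\phi(z+\theta h)=\phi+\theta e_\theta$. Then $e_\theta$ is bounded in $W^1_2$, $\ell e_\theta\leq0$, and
\[
0\leq\cN(z+\theta h)-\cN(z)-\theta\int\phi h=\theta\int\ell e_\theta+\theta^2\Big(\int he_\theta-\frac\eps2\|e_\theta\|_\lambda^2\Big).
\]
Hence $\int|\ell e_\theta|\to0$, so every weak limit of $e_\theta$ vanishes outside $\cO(z)$. Thus $\cN''(z;h)$ is at most
\[
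B_z(h):=\sup\Big\{2\int he-\eps\|e\|^2_\lambda:\ e\in W_2^1,\ e=0\text{ a.e. outside }\cO(z)\Big\}.
\]
For such $e$ also $\nabla e=0$ outside $\cO(z)$, and (ii) follows from Young's inequality.

In (iii), $\phi(z_n)$ is bounded in $W_2^2$ and converges in $W_2^1$. Hence it converges weakly in $W^2_2$, and $\ell_n\rightharpoonup\ell$. By (i), $\ell_n=(z_n-\eps\lambda\phi(z_n))(1-\one_{\cO(z_n)})$. So any weak-$*$ limit $\iota$ of $\one_{\cO(z_n)}$ satisfies $\ell=(z-\eps\lambda\phi)(1-\iota)$. Outside $\cO(z)$ we have $\ell=z-\eps\lambda\phi\neq0$, and therefore $\iota=0$ there.
\end{proof}

\section{Stability of generalised solutions}

\begin{theorem}\label{thm:key}
Let $f_1,f_2$ be generalised solutions with initial values $\xi_1,\xi_2$. Put $f=(f_1+f_2)/2$ and $q=f(1-f)$. Then, for almost all $t$,
\[
\E\la q(t),1\ra\leq\tfrac14\E\|\xi_1-\xi_2\|_{L_1(\T^d)} .
\]
\end{theorem}

Wherever $f_1,f_2\in\{0,1\}$ we have $4q=|f_1-f_2|$. For entropy solutions the left-hand side is therefore $\frac14\E\|u_1(t)-u_2(t)\|_{L_1}$.

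In this section $\mu$ and $\nu$ are the averages of the $\mu_i$ and $\nu_i$, and $u_i,p_i$ are as in Remark \ref{rem:gen}. We split the range of values into a regular and a singular part. Fix $R\geq1$; constants may depend on it. Since $\Sigma$ is closed and null, there is a cut-off $\chi_R$ at level $R$ with $\supp\chi'_R\cap\Sigma=\emptyset$. Let $\alpha\in(0,1]$ be a H\"older exponent of $\Phi$ on $[-2R,2R]$. Choose $L$ and an integer $n$ with
\[
L\geq\sup_{x,\,|r|\leq2R}(|a|+|\sigma_r|),\qquad n>2(1+\alpha)/\alpha .
\]
Cover $\Sigma\cap\supp\chi_R$ by finitely many disjoint open intervals, each meeting this set, on which $\chi_R$ is constant and $\Phi'\geq2L^2+4$. Let $\zeta_0$ be a sum of smooth unimodal functions with values in $[0,1]$, one supported in each interval, such that $\zeta_0=1$ near $\Sigma\cap\supp\chi_R$. Put
\[
\zeta=\chi_R\zeta_0^n,\qquad\chi=\chi_R-\zeta .
\]
Then $\Phi'$ is bounded near $\supp\chi$, and $\chi$ is a finite sum of weights as in \eqref{eq:Q} with disjoint supports. Moreover $\supp\zeta\subset J$, $\supp\zeta'\subset J\setminus\Sigma$ and $|\zeta'|\lesssim\zeta^{1-1/n}$. Finally, set
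\[
z=\int_{u_2}^{u_1}\zeta\,dr,\qquad\Theta=\zeta'(u_1)|p_1|^2-\zeta'(u_2)|p_2|^2\in L_1(\Omega_T\times\T^d).
\]
If $\Phi$ is locally Lipschitz, then $\zeta=0$ and only the first of the next two lemmas is needed.

\begin{lemma}\label{lem:reg}
For every stopping time $\tau<T$,
\[
\E\la q(\tau),\chi\ra\leq\E\la q(0-),\chi\ra+\E\int_0^\tau\Big(\la q,\cL\chi\ra+\frac14\int_{\T^d}\Theta\sgn z\,dx\Big)dt+\E\int|\chi_R'|\,d\mu .
\]
The same bound holds for $\E\la q(\tau-),\chi\ra$.
\end{lemma}

\begin{proof}
\emph{Step 1: It\^o's formula.} Let $\Lambda=\theta\eps^{-2\kappa}$ with $\theta\in(0,1)$. We send first $\delta$, then $\eps$, then $\theta$ to zero. As $\kappa>1/2$, we have $\eps\Lambda\to\infty$. We call a term negligible if its $L_1(\Omega_T)$ norm vanishes in this limit.

Apply \eqref{eq:comm} to $f(t)$, and put
\[
M(dt,y)=\int K(y-y')\,\mu(dt,dy'),\qquad P=\tfrac12\sum_{i=1,2}K*(|p_i|^2\nu_i).
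\]
Then $M(dt)\geq P\,dt$, and \eqref{eq:kin} gives
\[
dF=\big(\Delta K*(\Phi'f)+K*\cL^*f\big)\,dt+\partial_rM(dt)+S_k\,d\beta^k .
\]
On each component of $\{\chi>0\}$ define $H$, $Z$ and the blocks as in Lemma \ref{lem:iso}. Then
\begin{equation}\label{eq:sizes}
|\nabla F|+|\nabla H|\lesssim\eps^{-1},\qquad|DH|\lesssim\Lambda,\qquad|\cB_x|\lesssim\Lambda^{-1},\qquad\int_{\cB_x}(|DF|+|DZ|)\,dr\lesssim1 .
\end{equation}
Put $\psi=\chi(1-2H)$ and $q_\Lambda=F-2FH+H^2=F(1-F)+Z^2$. At every time $q_\Lambda$ tends to $q$ boundedly and in measure. We apply Lemma \ref{lem:ito} to $Q(F(t,x,\cdot))$, integrate in $x$, and integrate by parts. As $H_r\leq0$, we obtain
\begin{equation}\label{eq:afterito}
\E\la q_\Lambda,\chi\ra\Big|_{0-}^\tau\leq\E\int_0^\tau(\mathcal A+2\mathcal P)\,dt-\E\int_{[0,\tau]}\big\la M(dt),\chi'(1-2H(t-))\big\ra,
\end{equation}
where
\[
\mathcal A=\la K*\cL^*f,\psi\ra-\int\chi|\Pi S|_{l_2}^2\,dy,\qquad\mathcal P=\int\chi\big(\nabla H\cdot\nabla K*(\Phi'f)+H_rP\big)\,dy .
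\]
The same holds with $\tau-$ and $[0,\tau)$, and the rest of the proof covers both cases.

\emph{Step 2: the noise.} We show that $\mathcal A\leq\la q_\Lambda,\cL\chi\ra$ up to negligible terms. Since $Dq_\Lambda=(1-2H)DF-2Z\,DH$, integration by parts gives
\[
\la\cL^*F,\psi\ra=\la q_\Lambda,\cL\chi\ra+\int\chi(V_k\cdot DH)(V_k\cdot DF)-2\int Z\,(AD\chi+\chi V_0)\cdot DH .
\]
On each block let $\bar V_k$ be the value of $V_k$ at the midpoint. Off the blocks let $\bar V_k=V_k$. Put $\hat V_k=V_k-\bar V_k$, so that $|\hat V|_{l_2}\lesssim1/\Lambda$. As $\bar V_k\cdot DH$ is constant on blocks,
\[
-\int\chi|\Pi S|_{l_2}^2\leq\int\chi\big(2S_k\,\bar V_k\cdot DH+|\bar V\cdot DH|_{l_2}^2\big).
\]
We insert $K*\cL^*f=\cL^*F-D\cdot(V_k\cR_k)+\cE$ and $S_k=\cR_k-V_k\cdot DF$, and get
\begin{equation}\label{eq:noise}
\begin{aligned}
\mathcal A\leq{}&\la q_\Lambda,\cL\chi\ra+\la\cE,\psi\ra+\int(1-2H)\chi'g^k\cR_k\\
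&-2\int Z\,AD\chi\cdot DH-2\int\chi Z\,V_0\cdot DH+\int\chi\Gamma,
\end{aligned}
\end{equation}
where
\begin{align*}
\Gamma={}&(V_k\cdot DH)(V_k\cdot DF-2\cR_k)+(\bar V_k\cdot DH)(2S_k+\bar V_k\cdot DH)\\
={}&(\hat V_k\cdot DH)(\hat V_k\cdot DF-2\cR_k)\\
&+\big[(\bar V_k\cdot DZ)(\hat V_k\cdot DH)-(\hat V_k\cdot DZ)(\bar V_k\cdot DH)\big]-(\bar V_k\cdot DZ)(\bar V_k\cdot DH).
\end{align*}
By Lemma \ref{lem:comm}, the second and third terms on the right of \eqref{eq:noise} are $O(\varpi+\eps^{2\kappa}\Lambda)=O(\varpi+\theta)$, which is negligible.

The function $\Gamma$ vanishes off the blocks. By \eqref{eq:sizes}, its first part has integral $O(\Lambda^{-1}+\varpi)$. In the square bracket the products $Z_rH_r$ cancel. So the bracket is $O(\Lambda^{-1}(|Z_r||\nabla H|+|\nabla Z||DH|))$, and its integral is $O((\eps\Lambda)^{-1})$. For the last part, \eqref{eq:orth} gives on each block $I$
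\[
-\int_I\chi(\bar V_k\cdot DZ)(\bar V_k\cdot DH)=\int_IZ(\bar V_k\cdot D\chi)(\bar V_k\cdot DH)=2\int_IZ\,AD\chi\cdot DH+O(|I|).
\]
This cancels the fourth term in \eqref{eq:noise} up to $O(\Lambda^{-1})$. In the fifth term, $\int_I\chi Z=0$ allows us to subtract from $V_0^r=\dv G$ its value at the midpoint of $I$. That term is therefore $O((\eps\Lambda)^{-1})$.

\emph{Step 3: the diffusion.} We show that $\mathcal P^+$ is negligible. Let
\[
j=\nabla K*(\fra f)=\tfrac12\sum_{i=1,2}K*(p_i\nu_i).
\]
Then $|j|\lesssim\eps^{-1}$, and $|j|^2\leq|F_r|P$ by the Cauchy--Schwarz inequality. The differences $j-\fra\nabla F$ and $\nabla K*(\Phi'f)-\fra j$ are bounded by a multiple of
\[
\eps^{-1}\int\rho_\delta(r-s)|\fra(s)-\fra(r)|\,ds .
\]
This deterministic bound tends to zero in $L_1(\supp\chi)$ as $\delta\to0$, so we ignore both differences. It remains to estimate $\int\chi\,\Upsilon$, where $\Upsilon=\fra j\cdot\nabla H+H_rP$.

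Off the blocks $DH=DF$, so $\Upsilon=|j|^2-|F_r|P\leq0$. On a block $I$ we have $H_r=-\Lambda$, and $2e\cdot j\leq\Lambda P+|e|^2|F_r|/\Lambda$ for every vector $e$. Hence
\begin{equation}\label{eq:e}
\Upsilon\leq(\fra\nabla H-2e)\cdot j+|e|^2|F_r|/\Lambda .
\end{equation}
The choices $e=0$ and $e=\fra\nabla H/2$ give the first bound
\begin{equation}\label{eq:b1}
\int_I\chi\Upsilon\lesssim\frac1{\eps^2\Lambda}\int_I|F_r|\wedge\Lambda\,dr .
\end{equation}
For the second bound let $\fra_I$ be the mean of $\fra$ over $I$, and take $e=\fra_I\nabla H$. As $|F_r|=\Lambda-Z_r$ on $I$, the right-hand side of \eqref{eq:e} becomes
\[
(\fra-\fra_I)^2\,\nabla F\cdot\nabla H-\fra_I^2\,\nabla Z\cdot\nabla H-\fra_I^2|\nabla H|^2Z_r/\Lambda .
\]
By \eqref{eq:orth} it follows that
\begin{equation}\label{eq:b2}
\int_I\chi\Upsilon\lesssim\frac1{\eps^2}\int_I(\fra-\fra_I)^2\,dr+\frac{|I|}{\eps^2\Lambda}.
\end{equation}
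The last term sums over the blocks to $O((\eps\Lambda)^{-2})$. If $\kappa<1$, the first term sums to $O(\eps^{-2}\Lambda^{-1-2\gamma})$, which tends to zero with $\eps$ by Assumption \ref{as:sigma}(c).

Now let $\kappa=1$, so that $\eps^2\Lambda=\theta$. The blocks with $\int_I(\fra-\fra_I)^2\leq\theta^2|I|$ contribute $O(\theta)$ to the sum of the first terms in \eqref{eq:b2}. All other blocks lie in the deterministic set
\[
E_\eps=\bigcup\Big\{I\subset\supp\chi\text{ open interval}:\ |I|\leq1/\Lambda,\ \int_I(\fra-\fra_I)^2>\theta^2|I|\Big\}.
\]
By Lebesgue's differentiation theorem, $E_\eps$ decreases to a null set as $\eps\to0$. On these blocks we use \eqref{eq:b1}. Consider the finite measure $\bar\nu=\E\int_0^T\int_{\T^d}\nu\,dx\,dt$ on $\R$. As $\delta\to0$, $\rho_\delta*\bar\nu$ converges almost everywhere to the density of the absolutely continuous part $\bar\nu^{\rm ac}$. Thus
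\[
\limsup_{\delta\to0}\E\int_0^T\!\!\int_{\T^d}\int_{E_\eps}|F_r|\wedge\Lambda\leq\limsup_{\delta\to0}\int_{E_\eps}(\rho_\delta*\bar\nu)\wedge(T\Lambda)\,dr\leq\bar\nu^{\rm ac}(E_\eps).
\]
So these blocks contribute $O(\theta^{-1}\bar\nu^{\rm ac}(E_\eps))$, which vanishes as $\eps\to0$.

\emph{Step 4: the last term in \eqref{eq:afterito}.} We have $\chi'=\chi'_R-\zeta'$, and the two summands have disjoint supports. As $|1-2H|\leq1$, the part with $\chi_R'$ is at most $\E\int|\chi_R'|\,d\mu$ in the limit. By Lemma \ref{lem:defect}, for small $\delta$ the part with $\zeta'$ equals
\begin{equation}\label{eq:bdry}
\frac12\sum_{i=1,2}\E\int_0^\tau\!\!\int_{\T^d}|p_i|^2\,\big[K*(\zeta'(1-2H))\big](x,u_i(x))\,dx\,dt .
\end{equation}
Take $i=1$ and a point with $\zeta'(u_1(x))\neq0$ and $p_1\neq0$; other points do not contribute in the limit. There $\chi(u_1(x))>0$. Since $H=F$ at the ends of the nearby blocks, we have
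\[
F(\cdot,r+1/\Lambda)\leq H(\cdot,r)\leq F(\cdot,r-1/\Lambda)
\]
for $r$ near $u_1(x)$. For $\delta\leq1/\Lambda$, the number $K*H(x,u_1(x))$ thus lies between the two values of
\[
\int(\varrho_1*\varrho_1)(h)\,f\big(x+\eps h,u_1(x)\pm3/\Lambda\big)\,dh .
\]
At almost every such point $u_1$ is approximately differentiable with $\nabla u_1\neq0$. Since $1/\Lambda=o(\eps)$, the function $f_1(x+\eps h,u_1(x)\pm3/\Lambda)$ tends in measure to $\one_{h\cdot\nabla u_1>0}$, whose integral against $\varrho_1*\varrho_1$ is $1/2$. Almost everywhere on $\{u_1=u_2\}$ the gradients agree, and the same holds for $f_2$. Almost everywhere on $\{u_1\neq u_2\}$, approximate continuity gives the limit $\one_{u_2>u_1}$ for $f_2$. Therefore
\[
K*(1-2H)(x,u_1(x))\to\tfrac12\sgn(u_1-u_2)=\tfrac12\sgn z,
\]
where we used $\zeta(u_1(x))>0$. For $i=2$ the limit is $-\frac12\sgn z$. By dominated convergence, \eqref{eq:bdry} tends to $\frac14\E\int_0^\tau\int\Theta\sgn z$.
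\end{proof}

\begin{lemma}\label{lem:sing}
For almost all $t$,
\[
\E\la q(t),\zeta\ra\leq\E\la q(0-),\zeta\ra+\E\int_0^t\Big(\la q,\cL\zeta\ra-\frac14\int_{\T^d}\Theta\sgn z\,dx\Big)ds .
\]
\end{lemma}

\begin{proof}
Write $[h]=\int_{u_2}^{u_1}h(x,r)\,dr$. By \eqref{eq:moment} and Lemma \ref{lem:defect},
\[
dz=\big(\Delta w+\nabla^2:[\zeta a]+\nabla\cdot v+C\big)\,dt+\big(\nabla\cdot[\zeta\sigma^k_r]+[\zeta'g^k]\big)\,d\beta^k,
\]
with $w=[\zeta\Phi']$, $v=[\zeta'b-\zeta U^x]$ and $C=[\cL\zeta]-\Theta$. The choice of $\zeta$ gives
\begin{equation}\label{eq:struct}
\begin{gathered}
wz\geq(2L^2+4)z^2,\qquad|[\zeta a]|+|[\zeta\sigma_r]|\leq L|z|,\\
|v|+|[\zeta'g]|\lesssim|z|^{1-1/n},\qquad|w|\lesssim|z|^\alpha .
\end{gathered}
\end{equation}
The third bound is H\"older's inequality. For the fourth, note that each set $\{\zeta>s\}$ consists of a bounded number of intervals, so that $|w|\lesssim\int_0^1|[\one_{\zeta>s}]|^\alpha ds\leq|z|^\alpha$.

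Take $\lambda=\eps^{-2/n}$ in \eqref{eq:N}. We apply Lemma \ref{lem:ito} to $\cN$ and a spatial mollification of $z$, and remove the mollification by Lemma \ref{lem:obst}(iii). With $\phi=\phi(z)$ and $\cO=\cO(z)$ this gives
\[
\E\cN(z)\Big|_{0-}^t\leq\E\int_0^t\Big(\mathcal G+\int_{\T^d}C\phi\,dx\Big)ds,
\]
where
\[
\mathcal G=\int_\cO\Big(w\Delta\phi+[\zeta a]:\nabla^2\phi-v\cdot\nabla\phi+\frac{|[\zeta\sigma_r]|^2}{2\eps}+\frac{|[\zeta'g]|^2}{2\eps\lambda}\Big)dx .
\]
Put $\mathcal D=\eps^{-1}\int_\cO z^2$. By Lemma \ref{lem:obst}(i) and $|\phi|\leq1$,
\[
\eps\|\nabla^2\phi\|_{L_2}^2=\eps\|\Delta\phi\|_{L_2}^2\leq2\mathcal D+2\eps\lambda^2,\qquad\eps\lambda\|\nabla\phi\|^2_{L_2}\leq\eps\lambda\|\Delta\phi\|_{L_2}\leq\mathcal D+2\eps\lambda^2 .
\]
Together with \eqref{eq:struct} and Young's inequality, these yield
\begin{align*}
\int_\cO w\Delta\phi&\leq-\int_\cO\frac{wz}{2\eps}+\int_{\{|z|\leq2\eps\lambda\}}\lambda|w|\leq-(L^2+2)\mathcal D+O\big(\lambda(\eps\lambda)^\alpha\big),\\
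\int_\cO\Big([\zeta a]:\nabla^2\phi+\frac{|[\zeta\sigma_r]|^2}{2\eps}\Big)&\leq(L^2+1)\mathcal D+\eps\lambda^2,\\
\int_\cO\Big(|v||\nabla\phi|+\frac{|[\zeta'g]|^2}{2\eps\lambda}\Big)&\leq\frac{\mathcal D}2+\eps\lambda^2+\frac{O(1)}{\eps\lambda}\int_\cO|z|^{2-2/n}\leq\mathcal D+\eps\lambda^2+O\Big(\frac1{\eps\lambda^n}\Big).
\end{align*}
The multiples of $\mathcal D$ cancel, so $\mathcal G\lesssim\lambda(\eps\lambda)^\alpha+\eps\lambda^2+\eps$. By the choice of $n$ this bound tends to zero with $\eps$.

As $\eps\to0$ we have $\eps\lambda\to0$, so $\cN(z)\to\|z\|_{L_1}$. Hence $\int z\phi\to\|z\|_{L_1}$, and $\phi\to\sgn z$ in measure on $\{z\neq0\}$. On $\{z=0\}$, either $u_1=u_2$ or $\zeta$ vanishes between $u_1$ and $u_2$. In both cases $C=0$ almost everywhere, since $p_1=p_2$ almost everywhere on $\{u_1=u_2\in J\}$. Thus $\int C\phi\to\int C\sgn z$, and dominated convergence applies. To conclude, note that $\|z\|_{L_1}=4\la q,\zeta\ra$ and $\int[\cL\zeta]\sgn z\,dx=4\la q,\cL\zeta\ra$.
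\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
When Lemmas \ref{lem:reg} and \ref{lem:sing} are added, the terms with $\Theta$ cancel:
\[
\E\la q(t),\chi_R\ra\leq\tfrac14\E\|\xi_1-\xi_2\|_{L_1}+\E\int_0^t\la q,\cL\chi_R\ra\,ds+\E\int|\chi_R'|\,d\mu .
\]
We have $|\partial_rq|\leq\nu$ and $q\leq|\bar f|$. By \eqref{eq:Lr} and Assumption \ref{as:sigma}(b), with a constant depending only on $N_0$,
\[
|\la q,\cL\chi_R\ra|\lesssim\la\nu,|r|\one_{|r|\geq R}\ra+\la|\bar f|,\one_{|r|\geq R}\ra .
\]
Since $\la\nu,|r|\ra=\la|\bar f|,1\ra$ is integrable, the right-hand side tends to zero in $L_1(\Omega_T)$ as $R\to\infty$. The term with $\mu$ vanishes by Definition \ref{def:sol}(i).
\end{proof}

\section{Approximations}

Theorem \ref{thm:key} turns weak compactness into strong convergence. To return to the original probability space we use the criterion of Gy\"ongy and Krylov \cite[Lemma 1.1]{GK96}. It says that a sequence of random variables in a Polish space converges in probability if every pair of subsequences has a further subsequence whose joint laws converge to a law on the diagonal.

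\begin{theorem}\label{thm:stab}
Let $(\Phi_n,\sigma_n,G_n,\xi_n)$ and $(\Phi,\sigma,G,\xi)$ satisfy Assumptions \ref{as:Phi} and \ref{as:sigma} with a common $N_0$, and let $u_n$ be entropy solutions for the former data. Suppose that
\begin{enumerate}[(a)]
\item $\Phi_n'\to\Phi'$ locally in $L_1$, and $\xi_n\to\xi$ in $L_1(\Omega\times\T^d)$;
\item $\partial_r\sigma_n\to\sigma_r$ and $c_n\to c$ locally in $C^1$, and $g_n\to g$ locally uniformly.
\end{enumerate}
Then $u_n$ converges in $L_1(\Omega_T\times\T^d)$ to an entropy solution of \eqref{eq:main}.
\end{theorem}

\begin{proof}
The hypotheses imply that $\fra_n\to\fra$ locally in $L_2$, and that the fields $(V_k)_{k\geq1}$ and $U$ converge locally uniformly. By Lemma \ref{lem:apriori},
\begin{equation}\label{eq:tails}
\lim_{R\to\infty}\sup_n\E\Big(\int_0^T\la|\bar f_n|,\one_{|r|\geq R}\ra\,dt+\frac1R\mu_n(\{|r|\leq R\})\Big)=0 .
\end{equation}
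Let $\mathcal K$ be the set of functions $\T^d\times\R\to[0,1]$ that are non-increasing in $r$. It is compact and metrisable in the weak-$*$ topology. Let $\mathcal M$ be the space of non-negative Radon measures on $[0,T)\times\T^d\times\R$ with the vague topology. By \eqref{eq:kin}, each $\la f_n,\psi\ra$ is the sum of a process with bounded expected variation and a stochastic integral with bounded integrand, uniformly in $n$. So these processes are tight in $L_1(0,T)$. Hence $(f_n,\mu_n)$ is tight in the Polish space $L_1(0,T;\mathcal K)\times\mathcal M$.

Take two subsequences, and apply Skorokhod's theorem to them jointly with their initial values and $(\beta^k)_k$. On a new probability space we obtain almost sure limits $(f^1,\mu^1)$ and $(f^2,\mu^2)$ with a common initial value. Independence of the increments from the past is preserved, so the limiting $\beta^k$ are Wiener processes for the augmented filtration generated by the initial value, $f^1$, $f^2$ and themselves. We check that each limit $(f,\mu)$ is a generalised solution.

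The integrability of $\bar f$ and condition (i) follow from \eqref{eq:tails} and Fatou's lemma. In \eqref{eq:kin} the stochastic integrands converge in $L_2(0,T;l_2)$, so the stochastic integrals converge in probability \cite[Lemma 2.1]{DGT11}. The other terms converge in measure in $t$. This gives (iii). By the Riesz representation theorem in $L_2(\nu)$, condition (ii) is equivalent to the inequalities
\[
-2\int f\,\fra\,\nabla\cdot(\varphi e)\,dy\,dt\leq\int\varphi\,d\mu+\int f\,\partial_r(\varphi|e|^2)\,dy\,dt
\]
for all smooth, compactly supported $\varphi\geq0$ and $\R^d$-valued $e$. These pass to the limit.

Next let $0\leq h\in C_c^\infty(J)$ and $w_n=\int h\fra_nf_n\,dr$. The $w_n$ are uniformly bounded and converge almost surely in $L_2(0,T;W_2^{-1})$. By (ii) and \eqref{eq:tails} they are bounded in $L_2(\Omega_T;W^1_2)$. By interpolation they converge in $L_2(\Omega_T\times\T^d)$. Hence so does $\Psi(u_n)$, where $\Psi(r)=\int_{-\infty}^rh\fra$. Since $\Psi$ is strictly increasing on $\{h>0\}$, the functions $\one_{u_n>r}$ converge in measure for all but countably many $r$ in this set. Thus $f\in\{0,1\}$ on $\{r\in J\}$.

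Theorem \ref{thm:key} now shows that $f^1=f^2\in\{0,1\}$ almost everywhere. By \eqref{eq:kin} we have $\partial_r(\mu^1-\mu^2)=0$, and (i) forces $\mu^1=\mu^2$. So $(f_n,\mu_n)$ converges in probability on the original space. By the same arguments its limit is a generalised solution of the form $f=\one_{u>r}$. Weak-$*$ convergence in $\mathcal K$ to an indicator function implies local convergence in $L_1$. With \eqref{eq:tails} we conclude that $\E\|u_n-u\|_{L_1}=\E\|f_n-f\|_{L_1}\to0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: existence and uniqueness.} Uniqueness is contained in Theorem \ref{thm:key}. For existence we use the following special case of \cite[Theorem 2.7]{DG20}, with $m=3$ there. Suppose that $\Phi$ is odd, $\fra$ is smooth, positive and constant near infinity, $\sigma$ and $G$ are smooth with $\sigma_r$ and $G_r$ compactly supported, and $\xi$ is bounded. Then there is a solution in the sense of \cite{DG20}. It conserves mass, as the entropies $\eta(r)=\pm r$ show, and it satisfies Definition \ref{def:sol} by Remark \ref{rem:DG}. After a translation in $r$, it is enough that $\fra$ be even about some point.

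Choose such functions $\fra_n$, even about $r=-n$, with $\fra_n\to\fra$ locally in $L_2$. Let $T_n$ be smooth, with $T_n(r)=r$ for $|r|\leq n$, $|T_n(r)|\leq|r|$ and $T_n'$ compactly supported. Define $\sigma_n$ and $c_n$ by mollifying $\sigma$ and $c$ at scale $1/n$ and evaluating at $(x,T_n(r))$. Put $G_n=c_n+b_n/2$ and $\xi_n=T_n(\xi)$. Assumption \ref{as:sigma}(b) holds with the constant $2N_0$, and Theorem \ref{thm:stab} provides an entropy solution $u$. Conservation of mass passes to the limit.

\emph{Step 2: continuity.} Apply Lemma \ref{lem:reg} with $f_1=f_2=\one_{u>r}$. Then $\Theta=0$, $q(0-)=0$ and $q(t)=0$ for almost all $t$. Shrinking $\supp\zeta$ to a subset of the null set $\Sigma$ and then letting $R\to\infty$, we find $q(\tau)=q(\tau-)=0$ almost surely for each stopping time $\tau<T$. By the optional section theorem, almost surely $f(t)$ and $f(t-)$ are indicator functions for all $t<T$. The same theorem and Lemma \ref{lem:apriori} give
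\[
\sup_{t<T}\la|\bar f(t)|,\one_{|r|\geq R}\ra\to0\qquad(R\to\infty)
\]
in probability, and by monotonicity almost surely. So the weak-$*$ one-sided limits are strong, and $u(t)=\int\bar f(t)\,dr$ is c\`adl\`ag in $L_1(\T^d)$. For smooth $\varphi(x)$, equation \eqref{eq:kin} gives
\[
|\la f(t)-f(t-),\varphi\chi_R\ra|\leq\|\varphi\|_\infty\int|\chi_R'|\,d\mu .
\]
The right-hand side tends to zero almost surely along a sequence $R\to\infty$. Hence $u$ is continuous on $[0,T)$ and $u(0)=\xi$. The endpoint $T$ is included by solving on a longer interval.

\emph{Step 3: contraction.} We use the argument of Crandall and Tartar \cite{CT80}. If $\xi\leq\tilde\xi$, then Theorem \ref{thm:key} and conservation of mass give, for almost all $t$,
\[
\E\|\tilde u(t)-u(t)\|_{L_1}\leq\E\int(\tilde\xi-\xi)\,dx=\E\int(\tilde u(t)-u(t))\,dx .
\]
By continuity, almost surely $u(t)\leq\tilde u(t)$ for all $t$. In general, let $v$ be the solution starting from $\xi\vee\tilde\xi$. Then $v\geq u\vee\tilde u$, so almost surely, for all $t$,
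\[
\int(u(t)-\tilde u(t))^+dx\leq\int(v(t)-\tilde u(t))\,dx=\int(\xi-\tilde\xi)^+dx .\qedhere
\]
\end{proof}

\section{Fast diffusion, the Stefan problem and mean curvature flow}

Let $h=(h^k)_k\in C^2(\T^d;(l_2)^d)$, let $s\in C^2(\R)$ have a bounded first derivative, and let $G\in C^1(\R;\R^d)$. For $\sigma^k(x,r)=h^k(x)s(r)$ we have
\[
g^k=s\dv h^k,\qquad b=ss'\,h^k\dv h^k,\qquad\dv c=-\tfrac12ss'\dv(h^k\dv h^k).
\]
So Assumption \ref{as:sigma} holds with $\kappa=1$, with no growth condition on $G$.

\begin{corollary}
For these coefficients and any $\xi\in L_1(\Omega,\mathcal F_0;L_1(\T^d))$, the conclusions of Theorem \ref{thm:main} hold for
\[
du=\big(\Delta\Phi(u)+\nabla\cdot G(u)\big)\,dt+\nabla\cdot\big(h^k(x)s(u)\big)\circ d\beta^k
\]
in each of the following cases:
\begin{enumerate}[(i)]
\item $\Phi(r)=|r|^{m-1}r$ with $m\in(0,\infty)$;
\item $\Phi$ is non-decreasing and locally Lipschitz, for instance $\Phi=0$ or the Stefan nonlinearity \eqref{eq:stefan}.
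\end{enumerate}
\end{corollary}

Case (ii) with $d=1$, $G=0$, $\Phi=\arctan$ and $s(r)=\sqrt{1+r^2}$ is the equation for the slope of a graph moving by stochastic mean curvature. In \cite[Section 7]{DG20} it is treated by a separate argument, for $h\in C^3$ and $\|\xi\|_{L_2}$ with moments of all orders. The corollary requires only $h\in C^2$ and an integrable slope.

\appendix
\section{}

\begin{lemma}\label{lem:ito}
Let $Q$ be a function with Lipschitz gradient on a separable Hilbert space. Suppose that $Q''(v;\cdot)\leq B_v$ for a measurable family of uniformly bounded quadratic forms $B_v$. Let
\[
X_t=X_{0-}+Y_t+\int_0^tS_k\,d\beta^k,
\]
where $X$ and $\sum_k\|S_k\|^2$ are bounded and $Y$ is adapted, c\`adl\`ag and of integrable variation, with $Y_{0-}=0$. Assume that $Q$ is concave or that $Y$ has no jumps. Then, for bounded stopping times $\tau$,
\[
\E Q(X_\tau)\leq\E Q(X_{0-})+\E\int_{[0,\tau]}(Q'(X_{t-}),dY_t)+\frac12\E\int_0^\tau\sum_kB_{X_t}(S_k)\,dt .
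\]
The same holds with $X_{\tau-}$ and $[0,\tau)$.
\end{lemma}

\begin{proof}
Stop the processes at $\tau$, omitting the jump at $\tau$ for the second statement, and extend them by constants to $t<0$. Let $\Delta Y$ and $\Delta M$ be the increments of $Y$ and of the stochastic integral over $(t,t+\theta]$. Put $\Gamma(v,h)=Q(v+h)-Q(v)-(Q'(v),h)$. Then
\[
Q(X_{t+\theta})-Q(X_t)\leq(Q'(X_t+\Delta M),\Delta Y)+N\|\Delta Y\|^2+(Q'(X_t),\Delta M)+\Gamma(X_t,\Delta M)
\]
for a constant $N$, which is zero if $Q$ is concave. Integrate against $\theta^{-1}dt$ over $\R$. The left-hand side becomes $Q(X_\tau)-Q(X_{0-})$. By Fubini's theorem, the sum of the first two terms on the right converges almost surely to $\int(Q'(X_{t-}),dY_t)$ as $\theta\to0$. The last two terms are bounded in $L_2(\Omega)$, hence uniformly integrable, and the first of them has mean zero. So it suffices to bound the upper limit of the mean of the last term.

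For almost every $t$, $\theta^{-1/2}\Delta M$ differs by $o(1)$ in $L_2(\Omega)$ from $S_k(t)\gamma_k$, where the $\gamma_k=\theta^{-1/2}(\beta^k_{t+\theta}-\beta^k_t)$ are standard normal variables independent of each other and of $\mathcal F_t$. Also $|\Gamma(v,h)-\Gamma(v,h')|\lesssim(\|h\|+\|h'\|)\|h-h'\|$. By Fatou's lemma,
\[
\limsup_{\theta\to0}\theta^{-1}\E\Gamma(X_t,\Delta M)\leq\tfrac12\E B_{X_t}(S_k\gamma_k)=\tfrac12\E\sum_kB_{X_t}(S_k).
\]
Since $\theta^{-1}\E|\Gamma(X_t,\Delta M)|$ is bounded, we may integrate this in $t$.
\end{proof}

\begin{lemma}\label{lem:apriori}
For $R\geq1$ let $\eta_R(r)=\sqrt{R^2+1+r^2}-R$. There is $N=N(N_0,T)$ such that, for every entropy solution and every stopping time $\tau<T$,
\[
\E\la|\bar f(\tau)|,\one_{|r|\geq R}\ra+\frac1R\E\mu(\{|r|\leq R\})\leq N\,\E\int_{\T^d}\eta_R(\xi)\,dx .
\]
The right-hand side tends to zero as $R\to\infty$, uniformly for $\xi$ in compact subsets of $L_1(\Omega\times\T^d)$.
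\end{lemma}

\begin{proof}
Write $\eta=\eta_R$ and $e(t)=\eta(0)+\la\bar f(t),\eta'\ra$, so that $e(t)=\int\eta(u(t))\,dx$ for almost all $t$. Use \eqref{eq:kin} with $\psi=\eta'\vartheta$, where $\vartheta$ is a cut-off at level $R'$. By \eqref{eq:Lr} and $\int\dv c\,dx=0$,
\[
\la f,\cL\psi\ra=\tfrac12\la\nu,|g|^2\psi'\ra+\la\bar f,\psi'\dv c\ra .
\]
Take expectations and let $R'\to\infty$. The terms containing $\vartheta'$ vanish, as in the proof of Theorem \ref{thm:key}. Uniformly in $R$ we have $(1+r^2)\eta''+(1+|r|)|\eta'|\lesssim\eta$. Hence Assumption \ref{as:sigma}(b) gives
\[
\E e(\tau)+\E\int_{[0,\tau]\times\T^d\times\R}\eta''\,d\mu\leq\E\int\eta(\xi)\,dx+N\,\E\int_0^\tau e\,dt .
\]
By Gronwall's lemma at deterministic times, the right-hand side is at most a multiple of $\E\int\eta(\xi)\,dx$. The estimate follows because $|\eta'|\gtrsim1$ for $|r|\geq R$ and $\eta''\gtrsim1/R$ for $|r|\leq R$. The last assertion holds because $\eta_R$ is $1$-Lipschitz, is bounded by $1+|r|$, and tends to zero pointwise.
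\end{proof}

\end{document}
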